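\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,twoside,centering]{geometry}

\title[Derived equivalence classes in wild mutation classes]
{Derived equivalence classes in wild mutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
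\newcommand{\ten}{\otimes^{\mathbf{L}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\begin{abstract}
We prove that the Jacobian algebras in the mutation class of any acyclic
quiver fall into finitely many derived equivalence classes. The same holds for
the cluster-tilted algebras of any wild weighted projective line.

For a connected wild acyclic quiver with at least three vertices, we show that
one of these classes contains the endomorphism algebra of every
cluster-tilting object avoiding a certain finite set of Auslander-Reiten
orbits. We determine all the tilting complexes over its members and deduce
that it is a complete derived equivalence class, consisting of infinitely many
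finite-dimensional algebras.

We describe this class explicitly for a quiver with three vertices, where it
splits into infinitely many components under mutation of algebras.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

Throughout, $K$ is an algebraically closed field. By a theorem of
Happel~\cite{Happel}, the path algebras of two acyclic quivers are derived
equivalent exactly when the quivers are related by reflections at sinks and
sources. Mutation of quivers with potentials~\cite{DWZ} extends reflection to
all the vertices. Starting from an acyclic quiver $Q$, it produces the
cluster-tilted algebras of type $Q$ as Jacobian algebras~\cite{BIRS}. A
mutation may change the derived category of the Jacobian algebra, and one would
like to know how a mutation class breaks into derived equivalence classes.

This has been studied for Dynkin types $A$~\cite{BV}, $D$ and
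$E$~\cite{BHLD,BHLE} and for affine type $\tilde{A}$~\cite{Bastian}.
Ladkani~\cite{L11} determined the unpunctured marked surfaces for which the
mutation class does not break at all. For surfaces other than the disc with one
marked point on each boundary component, he proved that the Jacobian algebras
even form a \emph{complete} derived equivalence class: up to Morita
equivalence, nothing else is derived equivalent to them. He later showed that a
mutation class containing a weakly symmetric Jacobian algebra does not break
either~\cite{L16}. On the other hand, the class of a connected acyclic quiver
with at least three vertices always does~\cite{L11}.

The classifications in~\cite{Bastian,BHLD,BHLE,BV,L11} concern finite mutation
classes. Their main tool is the notion of a \emph{good} mutation, one that is
realized by mutation of the algebra, that is, by a tilting complex replacing a
single indecomposable projective~\cite{L10}. A connected wild acyclic quiver
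with at least three vertices has an infinite mutation class~\cite{BR}, and two
questions arise. Can an infinite mutation class of this kind meet infinitely
many derived equivalence classes? Does it contain a complete one? We show that
the answers are always no and yes, respectively.

\subsection{Finiteness}

\begin{theorem} \label{t:finite}
Each of the following families splits into finitely many derived equivalence
classes:
\begin{enumerate}
\item
the Jacobian algebras in the mutation class of an acyclic quiver;
\item
the endomorphism algebras of the cluster-tilting objects in the cluster
category of a wild weighted projective line.
\end{enumerate}
\end{theorem}

Part~(b) applies to the mutation classes of the quivers with potentials
$(Q_{p,q,r},W_{p,q,r})$ of~\cite{L11} whenever $1/p+1/q+1/r<1$. Weighted
projective lines that are not wild give finite mutation classes. We do not know
whether Theorem~\ref{t:finite} extends to all mutation classes of
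finite-dimensional Jacobian algebras.

\subsection{A complete derived equivalence class} \label{ssec:setup}

Let $Q$ be a connected wild acyclic quiver and let $\tau$ be the
Auslander-Reiten translation of $\cD^b(KQ)$. The $\tau$-translates of the
indecomposable projectives are called \emph{transjective}. Together with the
regular modules they span a hereditary abelian category $\cH_Q$, derived
equivalent to $KQ$. The cluster-tilting objects of the cluster category $\cC$
of $Q$ are the tilting objects of $\cH_Q$, cf.~\cite{BMRRT}. For such an object
$T$, always taken basic, we write $\gL_T=\End_{\cC}(T)$. We call $T$
\emph{generic} if
\[
\Hom_{\cH_Q}(\tau T,T)=0 ,
\]
and denote by $\cG_Q$ the class of the algebras $\gL_T$ with $T$ generic.

\begin{theorem} \label{t:generic}
Let $Q$ be a connected wild acyclic quiver with at least three vertices.
\begin{enumerate}
\item
Any two algebras in $\cG_Q$ are derived equivalent.

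\item
$\cG_Q$ is a complete derived equivalence class. More precisely, let $T$ be
generic, put $A=\End_{\cH_Q}(T)$ and identify $\cD^b(\cH_Q)$ with $\cD^b(A)$.
The basic tilting complexes over $\gL_T$ are exactly the shifts of the
complexes $T'\ten_A\gL_T$ with $T'$ generic, and the endomorphism algebra of
such a complex is $\gL_{T'}$.

\item
There is a finite union $\cE$ of $\tau$-orbits such that every tilting object
without summands in $\cE$ is generic.

\item
$\cG_Q$ contains algebras of arbitrarily large dimension. Their Cartan
determinant is the determinant of the symmetric generalized Cartan matrix of
$Q$.
\end{enumerate}
\end{theorem}

The results take a simpler form when every arrow is multiple.

\begin{theorem} \label{t:multiple}
Let $Q$ be as in Theorem~\ref{t:generic}, and assume that no two vertices are
joined by exactly one arrow.
\begin{enumerate}
\item
A tilting object is generic if and only if it is a regular module. Hence the
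cluster-tilted algebras of the regular tilting $KQ$-modules form a complete
derived equivalence class.

\item
The derived equivalence class of any $\gL_T$ depends only on the transjective
summands of $T$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:quivers} we list the quivers in $\cG_Q$ for one choice of
$Q$. In contrast with the classes of~\cite{L11}, the resulting algebras are not
connected by good mutations, so the derived equivalences have to be constructed
differently.

\subsection{Modules without maps to their second translate}

We attach to each $T$ a subcategory $\cB_T$ that controls the derived category
of $\gL_T$ and whose objects satisfy $\Hom(X,\tau^2X)=0$.
Theorem~\ref{t:finite} then rests on the following statement.

\begin{theorem} \label{t:orbits}
Let $\cH$ be $\cH_Q$ for a connected wild acyclic quiver $Q$, or $\coh\bX$ for
a wild weighted projective line $\bX$. The indecomposable objects $X$ of $\cH$
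with $\Hom(X,\tau^2X)=0$ form finitely many $\tau$-orbits.
\end{theorem}

The spaces $\Hom(X,\tau^mX)$ and the rigid modules in regular components were
studied by Kerner~\cite{Kerner92,Kerner96} and Kerner-Lukas~\cite{KL}, but we
know of no reference for Theorem~\ref{t:orbits}. For quivers, our proof uses
the dominance order of Brink and Howlett~\cite{BH}, its description through the
imaginary cone~\cite{Fu13}, and a finiteness theorem of Fu~\cite{Fu12}. The
counting in it was suggested by the bound of Niblo and Reeves on pairwise
crossing walls~\cite{NR} and by Caprace's grid lemma~\cite{Caprace}. The
construction of the tilting complexes follows the one used by Rickard for
trivial extensions~\cite{Rickard89b}.

\section{On the proofs}

Let $\cH$ be as in Theorem~\ref{t:orbits}, let $\cD=\cD^b(\cH)$ and let
$D=\Hom_K(-,K)$. The functor $\tau$ is an exact autoequivalence of $\cH$ and
$\Ext^1(X,Y)\simeq D\Hom(Y,\tau X)$. Every object of $\cD$ is a sum of shifts
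of objects of $\cH$. In $\cH_Q$ there are no non-zero maps from regular objects
to transjective ones.

Put $F=\tau^{-1}[1]$, so that $\cC=\cD/F$. For weighted projective lines too,
the cluster-tilting objects of $\cC$ are the tilting objects of
$\cH$~\cite{BKL}. For such an object, $\gL_T=\End_\cC(T)$ is the trivial
extension
\[
\gL_T=\End(T)\ltimes\Hom(T,FT),
\]
cf.~\cite{ABS}. Note that $\gL_{\tau T}\simeq\gL_T$.

We write $\la x,y\ra$ for the Euler form on $K_0(\cD)$, put
$(x,y)=\la x,y\ra+\la y,x\ra$ and $q(x)=\la x,x\ra$, and denote by $c$ the
isometry induced by $\tau$. Then $\la x,cy\ra=-\la y,x\ra$, which gives
$(x,cx)=-q(x)-\la x,c^2x\ra$. In particular, for $X\in\cH$ of class $x$,
\begin{equation} \label{e:basic}
\Hom(X,\tau^2X)=0 \quad\Longrightarrow\quad (x,cx)\geq -q(x) .
\end{equation}

\subsection{A sufficient condition for derived equivalence}

For a tilting object $T$ of $\cH$, let
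\[
\cB_T=\{X\in\cH \,:\, \Ext^1(T,X)=0=\Hom(T,\tau^2X)\} .
\]
Let $\cU_T$ be the thick subcategory of $\cD$ generated by $\cB_T$, and let
$\cU_T^\perp$ consist of the objects $Y$ with $\Hom(\cU_T,Y)=0$. Clearly
$\cB_{\tau T}=\tau\cB_T$.

Recall that $\Ext^1(T,X)=0$ if and only if $X$ is a quotient of an object of
$\add T$, and that these objects form the torsion class of a torsion pair whose
torsion-free class is given by $\Hom(T,-)=0$, see~\cite{HRS}. Let
\begin{equation} \label{e:IJ}
0\to I_T\to\tau^{-1}T\to J_T\to 0
\end{equation}
be the exact sequence with $\Ext^1(T,I_T)=0$ and $\Hom(T,J_T)=0$.

\begin{lemma} \label{l:B}
{\ }
\begin{enumerate}
\item
$\Hom(X,\tau^2Y)=0$ for all $X,Y\in\cB_T$.
\item
$I_T\in\cB_T$ and $J_T\in\cU_T^\perp$.
\item
$\cB_T=0$ if and only if $\Hom(\tau T,T)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) $X$ is a quotient of an object of $\add T$, and $\Hom(T,\tau^2Y)=0$.

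(b) Since $\tau^2I_T$ embeds in $\tau T$ and $\Hom(T,\tau T)=0$, we have
$I_T\in\cB_T$. Let $X\in\cB_T$. Then $\Hom(X,J_T)=0$ because $X$ is torsion. As
$\cH$ is hereditary, $\Ext^1(X,J_T)$ is a quotient of
$\Ext^1(X,\tau^{-1}T)\simeq D\Hom(T,\tau^2X)=0$.

(c) The condition $\Hom(\tau T,T)=0$ means that $I_T=0$. It follows from
$\cB_T=0$ by~(b). Conversely, if $I_T=0$ then $\cU_T^\perp$ contains the
generator $\tau^{-1}T$ of $\cD$, so $\cU_T=0$.
\end{proof}

Fix $T$, put $A=\End(T)$ and $\gL=\gL_T$, and identify $\cD$ with $\cD^b(A)$ so
that $T$ becomes $A$. Then $F=-\ten_A\theta$ for the invertible complex of
bimodules $\theta=\RHom_A(DA,A)[2]$. Its cohomology
$H^i(\theta)=\Hom(T,\tau^{-1}T[i+1])$ lies in degrees $-1$ and $0$, and
$\gL=A\ltimes E$ with $E=H^0(\theta)$.

For $X\in\cD$, the adjunction between induction and restriction gives
\begin{equation} \label{e:induced}
\Hom_\gL(X\ten_A\gL,X\ten_A\gL[i])=\Hom(X,X[i])\oplus\Hom(X,X\ten_AE[i]) .
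\end{equation}
For $i=0$, the algebra structure is that of the trivial extension of $\End(X)$
by the bimodule $\Hom(X,X\ten_AE)$.

\begin{prop} \label{p:equiv}
Let $T'$ be a tilting object of $\cH$ with $\cU_{T'}=\cU_T$. Then
$T'\ten_A\gL$ is a tilting complex over $\gL$ with endomorphism algebra
$\gL_{T'}$. In particular, $\gL_T$ and $\gL_{T'}$ are derived equivalent.
\end{prop}
\begin{proof}
Write $\cU=\cU_T$. Truncation gives a triangle of complexes of bimodules
$N\to\theta\to E\to N[1]$ with $N=H^{-1}(\theta)[1]$. Forgetting the left
action, it becomes the shift of~\eqref{e:IJ}, because $\RHom(T,I_T[1])$ lies in
degree $-1$ and $\RHom(T,J_T[1])$ lies in degree $0$. By Lemma~\ref{l:B}(b), we
have $N\in\cU$ and $E\in\cU^\perp$. Since $A$ generates $\cD$, it follows that
for every $X\in\cD$ the triangle
\[
X\ten_AN\to FX\xrightarrow{\ \pi_X\ }X\ten_AE\to X\ten_AN[1]
\]
has its first term in $\cU$ and its third term in $\cU^\perp$. The map $\pi_X$
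is natural in $X$.

Such a decomposition of $FX$ is unique up to isomorphism. As $\cU=\cU_{T'}$,
Lemma~\ref{l:B}(b) for $T'$ shows that $\pi_{T'}$ is isomorphic to the map
$\tau^{-1}T'[1]\to J_{T'}[1]$. Therefore $\Hom(T',T'\ten_AE[i])=0$ for
$i\neq0$, and $\pi_{T'}$ induces a bijection
\[
\Hom(T',FT')\to\Hom(T',T'\ten_AE) .
\]
By naturality this is a map of $\End(T')$-bimodules. Now~\eqref{e:induced}
shows that $T'\ten_A\gL$ has endomorphism algebra $\gL_{T'}$ and no
self-extensions in non-zero degrees. It generates $\per\gL$ because $T'$
generates $\cD$, and Rickard's theorem~\cite{Rickard89} applies.
\end{proof}

\subsection{Growth along $\tau$-orbits}

In this subsection and the next, $Q$ is a connected wild acyclic quiver with
$n$ vertices and $K_0(\cD)=\bZ^n$. Let $p_i$ be the class of the indecomposable
projective $P_i$, and put $p_{i,m}=c^{-m}p_i$ for $m\in\bZ$.

We use the following results of Ringel~\cite{Ringel94} and
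de~la~Pe\~na-Takane~\cite{dlPT}, see also~\cite[\S2]{LP}. There are $\rho>1$
and vectors $y^\pm$ with positive coordinates such that
$cy^\pm=\rho^{\pm1}y^\pm$. Let $x$ be the class of an indecomposable module. As
$m\to\infty$, the vector $\rho^{-m}c^mx$ tends to a positive multiple of $y^+$
if the module is not preprojective, and $\rho^{-m}c^{-m}x$ tends to a positive
multiple of $y^-$ if it is not preinjective. If it is regular, then
$\la x,y^+\ra>0$ and $\la y^-,x\ra>0$.

\begin{lemma} \label{l:growth}
Let $X,Y$ be indecomposable objects of $\cH_Q$, of classes $x,y$.
\begin{enumerate}
\item
$\la x,c^my\ra\neq0$ for $m\gg0$.
\item
Fix $r\in\bZ$. For all but finitely many $m$, we have
$\Hom(X,\tau^{r+m}Y)\neq0$ or $\Hom(Y,\tau^{r-m}X)\neq0$.
\item
$(p_{i,m},p_j)\to\infty$ as $m\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\la p_i,y^\pm\ra$ is a coordinate of $y^\pm$, we have $\la x,y^\pm\ra>0$
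for transjective $X$. Thus $\la x,y^+\ra>0$ for all $X$. The limit of
$\rho^{-m}c^my$ is a positive multiple of $y^+$ if $Y$ is regular, and a
negative one if $Y$ is transjective. This proves~(a).

It also shows that $\Hom(X,\tau^mY)\neq0$ for $m\gg0$ if $Y$ is regular. The
limit of $\rho^{-m}c^{-m}y$ is always a positive multiple of $y^-$, so
$\Hom(X,\tau^mY)\neq0$ for $m\ll0$ if $X$ is transjective. Hence for $m\gg0$
the first space in~(b) is non-zero if $Y$ is regular, and the second one is
non-zero if $Y$ is transjective. The case $m\ll0$ is symmetric.

Finally, $(p_{i,m},p_j)=\la p_j,p_{i,m}-p_{i,m-1}\ra$ is asymptotic to a
positive multiple of $\rho^m-\rho^{m-1}$.
\end{proof}

\subsection{Dominance of roots}

Let $G$ be the Weyl group of $Q$, generated by the reflections $s_i$ in the
simple roots $\alpha_i$. It contains $c$. Inequalities between vectors are
meant coordinatewise, and $x>0$ means $0\neq x\geq0$. Put
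\[
\cK=\{z\in\bZ^n \,:\, gz\geq0 \text{ for all } g\in G\} .
\]
This set is $G$-stable and closed under addition, and it contains the positive
imaginary roots~\cite[Prop.~5.2]{Kac90}. Writing $x\succeq y$ for $x-y\in\cK$
defines a $G$-invariant partial order, and $x\succeq y$ implies $x\geq y$.

A vector fixed by $c$ lies in the radical of $(-,-)$. As $Q$ is connected and
wild, this radical contains no vector $z>0$. Hence $c$ fixes no such vector.

\begin{lemma} \label{l:cone}
If $0\neq z\in\cK$, then $q(z)\leq0$ and $(z,cz)\leq-1$.
\end{lemma}
\begin{proof}
Choose $g\in G$ such that $z_0=gz$ has minimal height. Then
$(z_0,\alpha_i)\leq0$ for all $i$, so $(z_0,v)\leq0$ for all $v\geq0$. Taking
$v=z_0$ and $v=gcz$ gives $q(z)\leq0$ and $(z,cz)\leq0$.

Suppose that $(z,cz)=0$. Then $z'=gcz$ is supported on
$S=\{i:(z_0,\alpha_i)=0\}$. Write $z'=s_{i_1}\cdots s_{i_r}z_0$ with a reduced
word. Then
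\[
z'=z_0-\sum_{k=1}^r(z_0,\alpha_{i_k})\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}
\]
expresses $z'$ as a sum of non-negative vectors. If $k$ is the first index with
$i_k\notin S$, then the $k$-th term has a positive coordinate at $i_k$, which
is impossible. So all the $i_k$ lie in $S$ and $z'=z_0$. This means $cz=z$, a
contradiction.
\end{proof}

We call a real root $y$ \emph{regular} if $c^my>0$ for all $m\in\bZ$. By Kac's
theorem~\cite{Kac80}, the classes of the indecomposable modules are the
positive roots, and a real root is the class of exactly one of them. Thus a
positive real root is either regular, or $p_{i,m}$ with $m\geq0$, or $-p_{i,m}$
with $m<0$.

\begin{lemma} \label{l:roots}
Let $x,x',y,y'$ be real roots.
\begin{enumerate}
\item
$x$ and $y$ are comparable under $\succeq$ if and only if $(x,y)\geq2$.
\item
If $x\succeq y>0$, $x'\succeq y'>0$ and $(x,x')\geq-1$, then $(y,y')\geq-1$.
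\item
If $y\equiv y' \pmod 3$, then $|(y,y')|\geq2$.
\item
If $y$ is regular and $j\neq0$, then $y$ and $c^jy$ are not comparable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $x\neq y$. Note that $q(x-y)=2-(x,y)$. If $x,y$ are
comparable, use Lemma~\ref{l:cone}. If $(x,y)\geq2$, then $x-y$ is a
root~\cite[Prop.~5.1]{Kac90}. It is imaginary, so it lies in $\pm\cK$.

(b) Otherwise $y$ and $-y'$ are comparable, so $y+y'\in\cK$. Then $x+x'\in\cK$,
although $q(x+x')=2+(x,x')>0$.

(c) Write $y'=y+3v$. From $q(y')=q(y)$ we get $(y,v)=-3q(v)$, hence
$(y,y')=2-9q(v)$.

(d) We may assume $y\succeq c^jy$. Then
$y\geq c^jy\geq c^{2j}y\geq\cdots>0$, which forces $c^jy=y$. The sum of the
$c$-orbit of $y$ is then a positive vector fixed by $c$, a contradiction.
\end{proof}

\begin{prop} \label{p:roots}
The regular real roots $x$ with $(x,cx)\geq-1$ form finitely many $c$-orbits.
\end{prop}
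\begin{proof}
Let $x$ be such a root. We bound the number of positive real roots below a
suitable translate of $x$.

\emph{Step 1. The set $R$ of regular real roots $y\preceq x$ has at most $9^n$
elements.} By Lemma~\ref{l:roots}(b), we have $(y,y')\geq-1$ and $(y,cy)\geq-1$
for all $y,y'\in R$. By parts (c) and~(a) of that lemma, the elements of $R$
lying in a given congruence class modulo $3$ form a chain
$y_0\succ y_1\succ\dots\succ y_N$.

Let $y\succ y'$ be consecutive terms. Then $y-y'=3v$ with $0\neq v\in\cK$, so
$(y-y',c(y-y'))\leq-9$ by Lemma~\ref{l:cone}. Expanding, we get
\[
(y,cy')+(y',cy)\geq(y,cy)+(y',cy')+9\geq7 .
\]
Hence $y$ is comparable with $cy'$, or $y'$ is comparable with $cy$. The
relations $cy'\succeq y$ and $y'\succeq cy$ would make $y'$ comparable with
$cy'$, against Lemma~\ref{l:roots}(d). So $y\succeq cy'$ or
$y\succeq c^{-1}y'$.

Thus there are signs $\eps_1,\dots,\eps_N$ such that $y_{i-1}\succeq y_i$ and
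$y_{i-1}\succeq c^{\eps_i}y_i$. It follows that $c^jy_N\in R$ whenever $j$ is
the sum of a subfamily of $\eps_1,\dots,\eps_N$. These sums fill an interval of
$N+1$ integers. By Lemma~\ref{l:roots}(d), the corresponding roots are pairwise
incomparable, so they are pairwise incongruent modulo $3$. Therefore
$N+1\leq3^n$, and $|R|\leq9^n$.

\emph{Step 2. After replacing $x$ by a translate, the number of non-regular
positive real roots $y\preceq x$ is bounded independently of $x$.} By
Lemmas~\ref{l:growth}(c) and~\ref{l:roots}(a), there is $d\geq1$ such that
$p_{i,m}\succeq p_{j,m'}$ for all $i,j$ whenever $m-m'\geq d$. Put
\[
M^\pm=\{m\in\bZ \,:\, x\succeq\pm p_{i,m} \text{ for some } i\} .
\]
Only finitely many positive vectors are $\leq x$, so $M^+$ is bounded above and
$M^-$ is bounded below. If $m\in M^+$ and $m'\in M^-$, then $m-m'<d$. Indeed,
otherwise $x\succeq p_{j,m'}$ and $x\succeq-p_{j,m'}$ for some $j$, so
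$2x\in\cK$, contradicting $q(x)=1$.

Replacing $x$ by $c^kx$ translates both sets by $-k$. If $M^-$ is not empty we
arrange that $\min M^-=0$, and otherwise that $M^+$ consists of negative
numbers. In both cases $x$ lies above no root $-p_{i,m}$ with $m<0$, and above
at most $nd$ roots $p_{i,m}$ with $m\geq0$.

\emph{Step 3.} A positive real root $x$ \emph{dominates} another one $y$ if
$gx<0$ implies $gy<0$ for all $g\in G$. Dominance is a partial order, and if
$x$ dominates $y$ then $(x,y)\geq2$. Moreover, for each $N$, only finitely many
positive real roots dominate at most $N$ others. These facts are proved
in~\cite[\S3]{Fu12}, building on~\cite{BH}, for a class of reflection
representations that includes ours.

If $x$ dominates $y\neq x$, then $x\succ y$, since the two roots are comparable
and $y\succ x$ would imply that $y$ dominates $x$. By Steps 1 and~2, each of
our orbits contains a root dominating at most $9^n+nd$ others.
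\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orbits} for quivers]
The transjective objects form $n$ orbits. Let $X$ be an indecomposable regular
module of class $x$ with $\Hom(X,\tau^2X)=0$. If $x$ were imaginary,
Lemma~\ref{l:cone} would contradict~\eqref{e:basic}. So $x$ is a regular real
root, it determines $X$, and $(x,cx)\geq-1$ by~\eqref{e:basic}. Now apply
Proposition~\ref{p:roots}.
\end{proof}

\subsection{Weighted projective lines} \label{ssec:wpl}

Let $\bX$ be a wild weighted projective line~\cite{GL}. Let $\chi<0$ be its
orbifold Euler characteristic, $p$ the least common multiple of its weights and
$\delta$ the class of an ordinary simple sheaf. We normalize the degree by
$\deg\delta=1$. Then $\la x,\delta\ra=\rk x$ and
$\deg cx=\deg x-\chi\rk x$.

Let $V=K_0(\cD)\otimes\bQ$, let $V_0$ be the kernel of the rank and put
$L=(1-c)V_0$. The space $V_0$ is spanned by the simple sheaves, which $\tau$
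permutes cyclically in each tube. Hence $V_0=L\oplus\bQ\delta$, the form $q$ is
positive definite on $L$, and $c$ acts on $L$ with $c^p=1$ and without non-zero
fixed vectors. Rank and degree vanish on $L$.

As $L$ is $c$-stable, its left and right orthogonals for the Euler form
coincide, and $V=L\oplus L^\perp$. An element $y$ of the plane $L^\perp$ is
determined by its rank and degree, and $\delta\in L^\perp$. Therefore
\begin{equation} \label{e:wpl}
cy=y-\chi\rk(y)\,\delta, \qquad 2q(y)=\la y,y-cy\ra=\chi\rk(y)^2
\qquad (y\in L^\perp).
\end{equation}
In particular, for vector bundles of classes $x,x'$, the difference between
$\la x,c^mx'\ra$ and $m|\chi|\rk(x)\rk(x')$ is bounded in $m$. So
Lemma~\ref{l:growth}(b) also holds for any two indecomposable vector bundles.

\begin{proof}[Proof of Theorem~\ref{t:orbits} for weighted projective lines]
If an indecomposable torsion sheaf $X$ has length at least the rank of its
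tube, then its top is a composition factor of $\tau^2X$, and
$\Hom(X,\tau^2X)\neq0$. This leaves finitely many torsion sheaves.

Let $X$ be an indecomposable bundle with $\Hom(X,\tau^2X)=0$. Write its class
as $x=l+y$ with $l\in L$ and $y\in L^\perp$. By \eqref{e:wpl}
and~\eqref{e:basic},
\[
0\leq q(l-cl)=q(x-cx)=2q(x)-(x,cx)\leq3q(x) .
\]
If $q(x)=0$, then $l=0$ and $q(x)=\chi\rk(x)^2/2<0$, which is absurd. So
$q(x)>0$. By Crawley-Boevey's version of Kac's theorem~\cite{CB}, it follows
that $q(x)=1$ and that $x$ determines $X$.

Now $q(l-cl)\leq3$, and $l$ lies in a lattice, namely the projection of
$K_0(\cD)$ to $L$. So there are finitely many possibilities for $l$. Each of
them determines $\rk x$, through $q(l)+\chi\rk(x)^2/2=1$. Finally, $c^p$ fixes
$l$ and the rank, and adds the non-zero constant $-p\chi\rk x$ to the degree,
which lies in $\frac1p\bZ$. Hence there are finitely many orbits.
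\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
In part~(a) we may assume that $Q$ is connected. If it is not wild, its
mutation class is finite~\cite{BR}, and a cluster-tilted algebra is determined
by its quiver~\cite{BIRS}. So in both parts we may assume that $\cH$ is as in
Theorem~\ref{t:orbits}. By Proposition~\ref{p:equiv}, it is enough to show that
there are finitely many subcategories $\cB_T$ up to powers of $\tau$.

The subcategory $\cB_T$ is determined by its indecomposable objects. By
Lemma~\ref{l:B}(a) and Theorem~\ref{t:orbits}, these lie in a finite set of
$\tau$-orbits that does not depend on $T$. These orbits contain only finitely
many torsion sheaves, so we may assume that $\cB_T$ contains an indecomposable
$X$ which is not a torsion sheaf. After translating $T$, we may take $X$ from a
fixed finite set of orbit representatives. Every $Y\in\cB_T$ satisfies
$\Hom(X,\tau^2Y)=0=\Hom(Y,\tau^2X)$. By Lemma~\ref{l:growth}(b) and its analog
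for bundles, only finitely many objects in each of our orbits have this
property.
\end{proof}

\subsection{Tilting complexes over generic algebras}

From now on $\cH=\cH_Q$. In this subsection $T$ is generic. We keep the
notation $A$, $\theta$, $E$, $\gL$ introduced before
Proposition~\ref{p:equiv}. Genericity says that $H^{-1}(\theta)=0$. Thus
$E\simeq\theta$ is invertible and $F=-\ten_AE$.

For $P\in\per\gL$, put $\overline{P}=P\ten_\gL A\in\cD$. We regard complexes
over $A$ as complexes over $\gL$ by means of $\gL\to A$. Tensoring $P$ with
$0\to E\to\gL\to A\to0$ gives a triangle
\begin{equation} \label{e:triangle}
F\overline{P}\to P\to\overline{P}\to F\overline{P}[1] .
\end{equation}
By adjunction, for $P,P'\in\per\gL$ and $m\in\bZ$ we obtain an exact sequence
\begin{equation} \label{e:les}
\Hom_\gL(P,P'[m])\to\Hom_\cD(\overline{P},\overline{P'}[m])\to
\Hom_\cD(\overline{P},\tau^{-1}\overline{P'}[m+2]) .
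\end{equation}

\begin{lemma} \label{l:nu}
The Nakayama functor $\nu=-\ten_\gL D\gL$ preserves $\per\gL$, and
$\overline{\nu P}\simeq\tau^2\overline{P}$ for all $P\in\per\gL$.
\end{lemma}
\begin{proof}
The evaluation map $DE\ten_AE\to DA$ is dual to the canonical map
$A\to\RHom_{A^{op}}(E,E)$, which is an isomorphism since $E$ is invertible. As
$-\ten_ADA\simeq\tau[1]$, we deduce that
$-\ten_ADE\simeq F^{-1}\tau[1]=\tau^2$.

We also deduce that the inclusion of $DE$ in $D\gL=DE\oplus DA$ induces an
isomorphism $DE\ten_A\gL\to D\gL$ of complexes of right $\gL$-modules. Hence
$D\gL$ is perfect.

The restriction $D\gL\to DE$ is a map of $\gL$-bimodules. It induces a map
$D\gL\ten_\gL A\to DE$ of complexes of $\gL$-$A$-bimodules. Under the
isomorphism just found, the underlying map of right complexes is the identity
of $DE$, so it is an isomorphism. Therefore
\[
\overline{\nu P}\simeq P\ten_\gL DE\simeq\overline{P}\ten_ADE
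\simeq\tau^2\overline{P} . \qedhere
\]
\end{proof}

\begin{prop} \label{p:tilting}
Every basic tilting complex $P$ over $\gL$ is a shift of $T'\ten_A\gL$ for a
generic tilting object $T'$.
\end{prop}
\begin{proof}
Let $\gL'=\End(P)$. There is a derived equivalence taking $P$ to $\gL'$ and
commuting with the Nakayama functors~\cite{Rickard91}. It takes $\nu^kP$ to the
$k$-th derived tensor power of $D\gL'$, which has no cohomology in positive
degrees. Hence
\begin{equation} \label{e:vanish}
\Hom_\gL(P,\nu^kP[m])=0 \qquad (k\geq0,\ m>0).
\end{equation}

The object $\overline{P}$ generates $\cD$, since $P$ generates $\per\gL$. Write
$\overline{P}=\bigoplus_{s=a}^bX_s[s]$ with $X_s\in\cH$ and $X_a,X_b\neq0$, and
suppose that $w=b-a$ is positive. Apply~\eqref{e:les} with $P'=\nu^kP$, where
$k\geq0$, and with $m\in\{w,w+1\}$. By Lemma~\ref{l:nu},
$\overline{P'}\simeq\tau^{2k}\overline{P}$. The first term vanishes
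by~\eqref{e:vanish}. The third is a sum of spaces
$\Ext^e(X_s,\tau^{2k-1}X_{s'})$ with $e=m+2+s'-s\geq2$, so it vanishes too.

Therefore the middle term is zero. It has
$\Ext^{m-w}(X_b,\tau^{2k}X_a)$ as a direct summand, so
\[
\Hom(X_b,\tau^{2k}X_a)=0=\Ext^1(X_b,\tau^{2k}X_a)
\qquad\text{for all } k\geq0 .
\]
This contradicts Lemma~\ref{l:growth}(a), applied to indecomposable summands of
$X_b$ and $X_a$. Thus $w=0$, and after a shift $T'=\overline{P}$ lies in $\cH$.

Since $\Hom(T',\tau^{-1}T'[2])=0$, the sequence~\eqref{e:les} shows that the
identity of $T'$ lifts to a map $T'\ten_A\gL\to P$. Its cone $Z$ satisfies
$\overline{Z}=0$, hence $Z=0$ by~\eqref{e:triangle}. So $P\simeq T'\ten_A\gL$.
Now~\eqref{e:induced} with $i=1$ gives $\Ext^1(T',T')=0$, and with $i=-1$ it
gives $\Hom(T',\tau^{-1}T')=0$. As $T'$ generates $\cD$, it is a generic
tilting object.
\end{proof}

\subsection{Existence of generic objects and further properties}

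Assume that $Q$ has $n\geq3$ vertices. We recall some facts on rigid regular
modules; see~\cite{Kerner96} for a survey. Such modules
exist~\cite{Ringel88}. An indecomposable one has quasi-length at most $n-2$,
and the quasi-simple modules in its component are rigid~\cite{Hoshino}.

Let $X$ be rigid, regular and quasi-simple, and let $Z$ be the middle term of
the Auslander-Reiten sequence ending in $X$. The category $X^\perp$ of the
modules $Y$ with $\Hom(X,Y)=0=\Ext^1(X,Y)$ is equivalent to the module category
of a connected wild hereditary algebra $H'$ with $n-1$ simple
modules~\cite{Strauss}, and $Z$ is a regular $H'$-module~\cite{CBK}.

\begin{lemma} \label{l:avoid}
Let $\cE$ be a finite union of $\tau$-orbits of indecomposables of $\cH$. There
are tilting objects $T$ without summands in $\cE$ for which $\dim\End(T)$ is
arbitrarily large.
\end{lemma}
\begin{proof}
Let $X,Z,H'$ be as above, and put $Y_m=\tau_{H'}^{-m}H'\in X^\perp$ for
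$m\geq0$. For $Y\in X^\perp$, Serre duality gives $\RHom(Y,\tau X)=0$, and hence
$\RHom(Y,X)\simeq\RHom(Y,Z)$. Since $Z$ is regular over $H'$, we get
$\Ext^1(Y_m,X)=0$. So $X\oplus Y_m$ is a tilting module.

Moreover, $\Hom(Y_m,X)\simeq\tau_{H'}^mZ$, and all the coordinates of the
dimension vector of this $H'$-module tend to infinity with $m$. Thus
$\dim\End(X\oplus Y_m)\to\infty$. For $m\gg0$, each indecomposable summand of
$Y_m$ has a non-zero map to $X$, so it is not preinjective over $KQ$ and it
lies in $\cH$.

By Lemma~\ref{l:growth}(b) with $r=1$, each $\tau$-orbit contains only finitely
many objects $Y$ such that $X\oplus Y$ is rigid. The modules $Y_m$ have no
summands in common. So for $m\gg0$, no summand of $Y_m$ lies in $\cE$.

As $\cE$ is arbitrary, this shows that the indecomposable rigid regular modules
form infinitely many $\tau$-orbits. By the facts recalled above, so do the
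quasi-simple ones. We may therefore choose $X$ outside $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
(a) By Lemma~\ref{l:B}(c), we have $\cU_T=0$ for all generic $T$. Apply
Proposition~\ref{p:equiv}.

(b) Combine Propositions~\ref{p:equiv} and~\ref{p:tilting} with Rickard's
theorem~\cite{Rickard89}.

(c) Let $X_1,\dots,X_s$ represent the regular orbits in
Theorem~\ref{t:orbits}. Let $\cE$ consist of the transjective objects and of
the orbits of the indecomposable rigid modules whose class is $\leq[X_j]$ for
some $j$. These are finitely many orbits, since an indecomposable rigid module
is determined by its class.

Let $T$ have no summand in $\cE$, so that it is a regular module. Suppose that
$\cB_T$ contains an indecomposable $X$. As $\Hom(T,X)\neq0$, the object $X$ is
regular, and after translating $T$ we may assume that $X=X_j$ for some $j$.
Recall that an object $Y$ with $\Ext^1(T,Y)=0=\Ext^1(Y,T)$ lies in $\add T$.

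If $\Hom(X,T)=0$, then $\Ext^1(T,\tau X)=0$. Also
$\Ext^1(\tau X,T)\simeq D\Hom(T,\tau^2X)=0$. So $\tau X$ is a summand of $T$,
and it lies in $\cE$. Otherwise, let $Y$ be the image of a non-zero map of
$KQ$-modules $X\to T$. Then $\Ext^1(T,Y)=0$ as $Y$ is a quotient of $X$, and
$\Ext^1(Y,T)=0$ as $Y$ is a submodule of $T$. So $Y\in\add T$, and its
indecomposable summands lie in $\cE$.

Both cases contradict the choice of $T$. Hence $\cB_T=0$, and $T$ is generic by
Lemma~\ref{l:B}(c).

(d) The first claim follows from (c) and Lemma~\ref{l:avoid}. For generic $T$,
the Cartan matrix of $\gL_T$ is the matrix of the form $\la x,(1-c^{-1})y\ra$
in the basis of $K_0(\cD)$ given by the summands of $T$. This form has the same
determinant as $\la(1-c^{-1})x,y\ra=(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multiple}]
We first show that no real root $x$ satisfies $|(x,cx)|\leq1$. Otherwise the
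reflections in $x$ and $cx$ would be distinct and conjugate, and would generate
a finite subgroup of $G$. Every finite subgroup is conjugate into a finite
standard parabolic subgroup. By our assumption on $Q$, the latter is generated
by commuting simple reflections, and these are its only reflections. But
distinct simple reflections are not conjugate, because all the products
$s_is_j$ with $i\neq j$ have order $2$ or $\infty$. This is a contradiction.

By the proof of Theorem~\ref{t:orbits} and Lemma~\ref{l:roots}(a),(d), an
indecomposable regular module $X$ with $\Hom(X,\tau^2X)=0$ has a real root $x$
with $|(x,cx)|\leq1$ as its class. So there is no such module, and the
indecomposables of each $\cB_T$ are transjective.

Write $T=R\oplus T'$, where $R$ is the sum of the transjective summands. There
are no non-zero maps from $T'$ to transjective objects. Hence a transjective
$X$ lies in $\cB_T$ if and only if it is a quotient of an object of $\add R$
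and $\Hom(R,\tau^2X)=0$. So $\cB_T$ depends only on $R$, and (b) follows from
Proposition~\ref{p:equiv}.

If $R=0$, then $\cB_T=0$ and $T$ is generic. Conversely, since
$\Ext^1(\tau P_i,P_i)\simeq D\Hom(P_i,\tau^2P_i)=0$, we have
$(p_i,cp_i)=-1+\dim\Hom(\tau P_i,P_i)$. This cannot equal $-1$, so
$\Hom(\tau P_i,P_i)\neq0$. Hence a generic $T$ has no transjective summand.
\end{proof}

\section{Quivers} \label{sec:quivers}

We make the results explicit for quivers with three vertices.

\subsection{At most eight classes}

Let $Q$ be acyclic with three vertices and at least two arrows between any two
of them. The transjective objects form a sequence $(X_j)_{j\in\bZ}$ with
$\tau X_j=X_{j-3}$. The mesh relations show that the dimensions of the
preprojective modules increase with $j$, so the irreducible maps between them
are injective. Hence $\Hom(X_i,X_j)\neq0$ exactly when $i\leq j$, and
$X_i\oplus X_j$ is rigid exactly when $|i-j|\leq2$.

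Both complements of $X_j\oplus X_{j+1}$ are transjective. So the transjective
part of a tilting object is one of
\[
0, \qquad X_j, \qquad X_j\oplus X_{j+2}, \qquad X_j\oplus X_{j+1}\oplus X_{j+2},
\]
where $j$ matters only modulo $3$. The last case gives hereditary algebras
derived equivalent to $KQ$. By Theorem~\ref{t:multiple}, the infinitely many
Jacobian algebras in the mutation class of $Q$ fall into at most $1+3+3+1=8$
derived equivalence classes, whatever the numbers of arrows.

\subsection{An explicit complete class}

Now let $Q$ have exactly two arrows between any two vertices. Denote by
$(x,y,z)$ an oriented triangle whose sides carry $x$, $y$ and $z$ arrows.
Mutation at the vertex opposite to the third side replaces $z$ by $xy-z$, when
this is positive.

The mutation class of $Q$ consists of $Q$ itself, the triangles
$(2,4k-2,4k+2)$ for $k\geq1$, and the \emph{descendants} of the triangles
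\[
t_k=(4k-2,\ 4k+2,\ 16k^2-6), \qquad k\geq2 ,
\]
that is, of $(6,10,58)$, $(10,14,138)$, $(14,18,250)$, and so on. The
descendants of $t_k$ are obtained by repeatedly (possibly zero times) replacing
one of the two smaller entries by mutation. The new entry is always the largest
one, so replacing the largest entry of a descendant other than $t_k$ undoes the
last step. Replacing the largest entry of $t_k$ gives $(2,4k-2,4k+2)$. In
particular, different $t_k$ have no descendant in common.

The number of arrows opposite to a summand $X$ of $T$ is the number of arrows
in the quiver of the category perpendicular to $X$~\cite{BMR}. It equals $2$ if
$X$ is transjective. If $X$ is regular, then it is quasi-simple and $X^\perp$
is wild, so the number is at least $3$.

By Theorems~\ref{t:generic} and~\ref{t:multiple}, \emph{the Jacobian algebras
in the mutation class of $Q$ whose quivers are descendants of
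$t_2,t_3,t_4,\dots$ form a complete derived equivalence class.} Their Cartan
determinant is $-32$.

By Theorem~\ref{t:generic}(b), a tilting complex over one of these algebras
that replaces a single indecomposable projective comes from a generic $T'$
differing from $T$ in one summand. So its endomorphism algebra has a mutated
quiver, which is a descendant of the same $t_k$. Hence the algebras of the
triangles $t_k$ are all derived equivalent, but no two of them with different
$k$ are connected by a sequence of algebra mutations.

\end{document}
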